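\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bD}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Higher order symmetries and conservation laws\\ for anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local symmetries and conservation laws, of all orders, for Maxwell's equations in a biaxial crystal and for three-dimensional linear elastostatics in a generic anisotropic solid. In each case we put a symmetry operator into a canonical form on the characteristic variety of the system. For the crystal this variety is a Kummer surface, and theta functions give an explicit basis of symmetries. Through order two the only symmetries are those generated by translations and dilations, but at order three there are 24 more, each with a conservation law. For the solid the variety is a plane sextic, and exactly three new generators appear at each of the orders $5,9,13,\dots$. We count the symmetries and conservation laws of every order. Neither symmetry algebra is finitely generated.
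\end{abstract}

\section{Introduction}
Let $\mathsf P(\partial)u=0$ be a linear system of partial differential equations with constant coefficients. A symmetry operator is a matrix differential operator, with smooth coefficients, that takes solutions to solutions. Two such operators are identified if they agree on all solutions, and the resulting algebra is denoted by $\Sigma$. More generally, a generalized symmetry is a smooth function $Z[u]$ of $x$ and finitely many derivatives of $u$ that is a solution whenever $u$ is. Symmetries are the main source of conservation laws, such as the zilch of the electromagnetic field \cite{Lip} and the path-independent integrals of elasticity \cite{Esh}.

For Maxwell's equations in vacuum the picture is complete. Following the discovery of nongeometric symmetries by Fushchich and Nikitin \cite{FN}, Anco and Pohjanpelto classified the local conservation laws and symmetries of all orders \cite{AP,PA}. All of them are built from conformal Killing vectors and Killing--Yano tensors. For the Laplace equation the algebra $\Sigma$ is generated by the conformal symmetries \cite{SS,Eas}. In elasticity, Olver classified the first order conservation laws of isotropic solids \cite{O2} and of planar anisotropic solids \cite{O3}, and Hatfield did the same for the Stroh formalism \cite{Hat}; see the review \cite{HO}. Much less is known for anisotropic media in three space dimensions. Translation invariant symmetries of electromagnetic media have been studied in connection with optical chirality \cite{Pro}, but we know of no classification at higher order, either in crystal optics or in elasticity. The conformal group is absent, and one might expect that translations and dilations account for everything.

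We show that they do not, and we give the complete classification for two systems. The first is Maxwell's equations in any medium whose Fresnel surface is a Kummer surface. This includes every biaxial crystal. The second is elastostatics for any solid whose characteristic sextic is smooth, which is the generic case. The numbers $c_n$ of independent symmetry operators of order exactly $n$ begin as follows:
\[
\begin{array}{l|rrrrrr}
n&0&1&2&3&4&5\\ \hline
\text{crystal optics}&1&5&15&59&155&371\\
\text{elastostatics}&1&4&10&20&35&59
\end{array}
\]
In both cases the quadratic conservation laws are counted by the $c_n$ with $n$ odd, and no finite set of symmetries generates the others.

The failure of finite generation has a well known counterpart in algebra. Bernstein, Gel'fand and Gel'fand \cite{BGG} found it for the ring of differential operators on the cubic cone, and Vigu\'e \cite{Vig} extended their result to cones over smooth plane curves of higher degree. Explicit generators for the operators of orders two and three on these cones were found in \cite{Die}. Our treatment of elasticity adapts the cohomological method of \cite{BGG,Vig} from scalar operators to the module defined by the system. Crystal optics leads to a surface with singular points, and there we use a direct construction with theta functions.

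In Section 2 we derive the canonical form for a symmetry. In Section 3 we apply it to the Maxwell system, and in Section 4 we find the conserved quantities of that system. Section 5 treats elasticity. In Section 6 we discuss the scope of the method and the media that it does not cover.

\section{Symmetries on the characteristic variety}
We consider $\mathsf P(\partial)u=0$ on a connected open set $\Omega\subset\R^d$. The unknown $u$ has $q$ components, and each row of $\mathsf P(\xi)$ is homogeneous of positive degree. Let
\[
N=\C[\xi]^{1\times q}/(\text{submodule generated by the rows of }\mathsf P)=\bigoplus_{\ell\ge0}N_\ell .
\]
Our standing hypothesis is the following.
\begin{quote}
(H) There is an irreducible form $f$ of degree at least $3$, with linearly independent first partial derivatives, such that $R=\C[\xi]/(f)$ is normal and $N$ is a reflexive $R$-module of rank one.
\end{quote}
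Let $X$ be the cone $f=0$ and $X^\circ$ its smooth locus. By (H), $N$ is the module of all sections of a line bundle on $X^\circ$, and $\mathrm{End}_R(N)=R$.

The pairing $(r,u)\mapsto (r(\partial)u)(0)$ identifies the homogeneous polynomial solutions of degree $\ell$ with the dual of $N_\ell$. Hence a scalar linear differential expression in $u$ vanishes on all local solutions if and only if its class in $C^\infty(\Omega)\otimes N$ is zero. Also, the Taylor polynomials of a solution are solutions.

Given a symmetry operator $S$, let $\phi(r)$ be the class of $r(\partial)S$. Then $\phi:N\to C^\infty(\Omega)\otimes N$ is a linear map with
\begin{equation}\label{phi}
\phi(\xi_i r)=(\partial_{x_i}+\xi_i)\,\phi(r).
\end{equation}
Conversely, a linear map satisfying \eqref{phi} comes from a unique element of $\Sigma$, whose rows represent the images of the $q$ generators of $N$. The order of $S$ is the least $n$ with $\phi(N_0)\subset C^\infty(\Omega)\otimes N_{\le n}$. We write $c_n=\dim\Sigma_{\le n}/\Sigma_{\le n-1}$, where $\Sigma_{\le n}$ consists of the operators of order at most $n$.

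We first show that $\phi$ is polynomial in $x$. By \eqref{phi}, the part of $\phi$ that raises degrees by $n$ commutes with the $\xi_i$. It is therefore multiplication by some $\sigma(x,\xi)\in C^\infty(\Omega)\otimes R_n$. Since $f$ annihilates $N$, we have $f(\xi+\partial_x)\phi(r)=0$, and the leading term of this equation is
\begin{equation}\label{transport}
\nabla f(\xi)\cdot\partial_x\,\sigma(x,\xi)=0,\qquad \xi\in X.
\end{equation}
Put $s=\dim R_n$. For a dense set of tuples $(\xi^1,\dots,\xi^s)\in X^s$, evaluation at the $\xi^a$ is a basis of the dual of $R_n$. For such a tuple, \eqref{transport} shows that $\prod_a(\nabla f(\xi^a)\cdot\partial_x)$ annihilates every coefficient of $\sigma$. By continuity this holds for all tuples. The vectors $\nabla f(\xi)$, $\xi\in X$, span $\C^d$ by (H), so all $x$-derivatives of $\sigma$ of order $s$ vanish. Now $\partial_{x_i}\phi$ is the map belonging to the symmetry $[\partial_i,S]$. Thus the derivatives of $\phi$ of order $s$ belong to symmetries of order less than $n$, and by induction $\phi$ is polynomial in $x$.

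Let $\hat S:N\to N$ be the value of $\phi$ at $x=0$. Equation \eqref{phi} reads $\partial_{x_i}\phi=[\phi,\xi_i]$, so
\begin{equation}\label{recover}
\phi=e^{-x\cdot\xi}\,\hat S\,e^{x\cdot\xi}.
\end{equation}
Hence $\phi$ has degree at most $m$ in $x$ exactly when all $(m+1)$-fold commutators of $\hat S$ with the $\xi_i$ vanish. This says that $\hat S$ is a differential operator of order at most $m$ on $N$. Conversely, \eqref{recover} turns any differential operator on $N$ into a symmetry. Thus $S\mapsto\hat S$ is an anti-isomorphism from $\Sigma$ onto the algebra of differential operators on $N$. Equivalently, by (H), it is an anti-isomorphism onto the differential operators on the line bundle over $X^\circ$.

The translation $\partial_i$ goes to $\xi_i$. The dilation $\cE=x\cdot\partial$ goes to the operator that acts on $N_\ell$ as $\ell$, and we denote this operator by $\cE$ also. We say that $S$ has \emph{weight} $k$ if $\hat SN_\ell\subset N_{\ell+k}$ for all $\ell$, that is, if $[S,\cE]=kS$. Every symmetry operator is a finite sum of operators of definite weight. If $S$ has weight $k$ and degree $m$ in $x$, then its order is
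\begin{equation}\label{order}
n=k+m .
\end{equation}

Let $Y^\circ=X^\circ/\C^*$. There is a line bundle $\mathcal N$ on $Y^\circ$ with $N_\ell=H^0(Y^\circ,\mathcal N(\ell))$. Choose local coordinates $z$ on $Y^\circ$, a local generator of $\mathcal N$, and a local generator $w$ of $\cO(1)$. Then an operator of weight $k$ has the \emph{canonical form}
\begin{equation}\label{canon}
\hat S=w^k\sum_{|\alpha|+i\le m}a_{\alpha,i}(z)\,\partial_z^\alpha\,\cE^i .
\end{equation}
We may regard $\cE$ as a parameter, provided that it is written on the right before it is replaced by the operator. This device is used for the symmetries of separable Schr\"odinger equations in \cite{KKM}. A change of the local choices replaces each $\partial_{z_a}$ by a combination of the $\partial_{z_b}$, $\cE$ and $1$. Hence the degree of $\hat S$ in $\partial_z$ is well defined.

Next we show that nonlinear symmetries give nothing new; for scalar equations compare \cite{SS}. Let $Z$ be a generalized symmetry. Its second derivative at a polynomial solution is a bilinear differential operator that takes pairs of solutions to solutions. As above, this operator defines a linear map $\psi:N\to C^\infty(\Omega)\otimes N\otimes N$ with
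\[
\psi(\xi_ir)=(\partial_{x_i}+\xi_i+\eta_i)\psi(r),
\]
where $\xi$ and $\eta$ act on the two factors $N$. The component of highest degree of $\psi(r)$ is annihilated by $f(\xi+\eta)$. This is a nonzero element of the domain $R\otimes R$, because $X$ is not a linear subspace. Since $N\otimes N$ is torsion free, $\psi=0$. Every finite jet of a solution is the jet of a polynomial solution, so on solutions
\begin{equation}\label{affine}
Z[u]=u^0+Su .
\end{equation}
Here $u^0=Z[0]$ is a fixed solution and $S=Z'[0]$ is a symmetry operator.

Finally, the conservation laws will be described by a linear map $\dagger$ of $\Sigma$ with
\begin{equation}\label{dagger}
(S_1S_2)^\dagger=S_2^\dagger S_1^\dagger,\qquad S^{\dagger\dagger}=S,\qquad
\partial_i^\dagger=-\partial_i,\qquad \cE^\dagger=-\cE+\text{const}.
\end{equation}
We call $S$ \emph{skew} if $S^\dagger=-S$. Any such map commutes with $\mathrm{ad}\,\partial_i$ and $\mathrm{ad}\,\cE$, so it preserves the weight and the degree in $x$. If $S$ has weight $k$ and degree $m$, its $m$-fold commutators with the $\partial_i$ are forms in $\partial$ of degree $n=k+m$. On these $\dagger$ acts as $(-1)^n$. Hence $S^\dagger-(-1)^nS$ has order less than $n$, and we conclude that
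\begin{equation}\label{skewcount}
\begin{gathered}
\text{the number of independent skew operators of order exactly $n$}\\
\text{is $c_n$ for $n$ odd and $0$ for $n$ even.}
\end{gathered}
\end{equation}
We count over $\C$. Both of our systems are real, so the counts of real symmetries are the same.

\section{The Maxwell system in a crystal}
Let $x=(t,\bx)$ and $u=(\bD,\bB)$. Suppose that $(\mathbf E,\mathbf H)=\sG u$, where $\sG$ is a constant, real, symmetric, positive definite $6\times6$ matrix. Maxwell's equations are
\begin{equation}\label{maxwell}
\partial_tu=\sK\sG u,\qquad \dv\bD=\dv\bB=0,\qquad
\sK=\begin{pmatrix}0&\curl\\-\curl&0\end{pmatrix}.
\end{equation}
Write $\tau,\xi_1,\xi_2,\xi_3$ for the dual variables. Then $\det(\tau-\sK(\xi)\sG)=\tau^2f$, where the Fresnel quartic $f$ is monic in $\tau$. We assume that the surface $Y=\{f=0\}\subset\mathbb P^3$ is a Kummer surface, that is, its singularities are exactly 16 nodes. This holds for generic $\sG$ \cite{Bat,BFIH}. It also holds for every biaxial crystal, where $\sG=\mathrm{diag}(a_1,a_2,a_3,1,1,1)$ with distinct $a_i$, and
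\[
f=\tau^4-\tau^2\sum(a_j+a_k)\xi_i^2+(\xi_1^2+\xi_2^2+\xi_3^2)\sum a_ja_k\xi_i^2 .
\]
The sums are over the cyclic permutations $(i,j,k)$. This is Cayley's tetrahedroid, with four nodes on each coordinate plane \cite{Hud,FH}.

We check (H). The form $f$ is irreducible and $R$ is normal, because $Y$ has isolated singularities. The partial derivatives of $f$ are independent, because $Y$ is not a cone. Put $R'=\C[\xi_1,\xi_2,\xi_3]$. The evolution equations eliminate $\tau$, and the two constraints are preserved by the evolution. So, as an $R'$-module, $N$ is the sum of two copies of $R'^3/R'(\xi_1,\xi_2,\xi_3)$. This is a second syzygy in the Koszul complex, so $N$ is reflexive of rank 4 over $R'$. The characteristic polynomial of $\tau$ on $N$ is $f$, whence $fN=0$. Since $R$ is free of rank 4 over $R'$, the module $N$ is reflexive of rank one over $R$.

We use the following classical facts \cite{Hud,Dol,BL}. There is a principally polarized abelian surface $A=\C^2/\Gamma$, with a symmetric theta divisor $\Theta$, such that the sections of $L=\cO(2\Theta)$ identify $A/\{\pm1\}$ with $Y$. These sections are even. The quotient map is an unramified double cover of $Y^\circ$, with the 16 points of order dividing two lying over the nodes. For $k\ge1$ the bundle $L^k$ has $2k^2+2$ independent even sections and $2k^2-2$ independent odd ones. For $k<0$ it has no sections.

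The pullback of $\mathcal N$ extends over the 16 points to a symmetric line bundle $\mathcal M$ on $A$. Let $H$ be the positive definite Hermitian form of $L$, linear in its first argument. Write the Hermitian form of $\mathcal M$ as $H(\Lambda\,\cdot,\cdot)$, with $\Lambda$ a $2\times2$ matrix. By the Appell--Humbert theorem, sections $\theta$ of $L^k$ and local sections $s$ of $\mathcal M\otimes L^\ell$ are holomorphic functions of $z\in\C^2$ such that, for $\gamma\in\Gamma$,
\begin{equation}\label{auto}
\begin{aligned}
\theta(z+\gamma)&=b(\gamma)^k\,e^{\pi kH(z,\gamma)}\,\theta(z),\\
s(z+\gamma)&=b_0(\gamma)\,b(\gamma)^\ell\,e^{\pi H((\ell+\Lambda)z,\gamma)}\,s(z).
\end{aligned}
\end{equation}
Here $b$ and $b_0$ do not depend on $z$. The space $N_\ell$ consists of the global sections $s$ of one fixed parity, the same for all $\ell$.

Pull the canonical form \eqref{canon} back to $A$. By Hartogs' theorem its coefficients extend over the 16 points. Thus the symmetries of weight $k$ correspond to the finite sums
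\[
\hat S=\sum a_{\alpha,i}(z)\,\partial_z^\alpha\,\cE^i
\]
with entire coefficients that commute with $z\mapsto-z$ and take local sections of $\mathcal M\otimes L^\ell$ to local sections of $\mathcal M\otimes L^{\ell+k}$. Let $j$ be the degree of $\hat S$ in $\partial_z$. By \eqref{auto}, the coefficients $a_{\alpha,i}$ with $|\alpha|=j$ are sections of $L^k$, and they have parity $(-1)^j$. In particular there are no symmetries of weight $k<0$.

Consider next the case $k=0$. The leading coefficients are constants, so
\[
\hat S=p(\partial_z,\cE)+p_1(z,\partial_z,\cE)+\cdots,
\]
where $p(\eta,\cE)$ and $p_1(z,\eta,\cE)$ are homogeneous in $\eta$ of degrees $j$ and $j-1$. Suppose that $j\ge1$. Comparing terms of degree $j-1$ under the translation $z\mapsto z+\gamma$ gives
\[
p_1(z+\gamma,\eta,\cE)-p_1(z,\eta,\cE)=-\pi H\bigl((\cE+\Lambda)\nabla_\eta p,\gamma\bigr).
\]
The $z$-derivatives of $p_1$ are therefore periodic, hence constant. So the left side is the restriction to $\Gamma$ of a complex linear function of $\gamma$, while the right side is conjugate linear. Since $\Gamma$ spans $\C^2$ over $\R$, both sides vanish. Then $(\cE+\Lambda)\nabla_\eta p=0$, and hence $\nabla_\eta p=0$, a contradiction. Thus the symmetries of weight $0$ are the polynomials in $\cE$.

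Now let $k\ge1$. For a section $\theta$ of $L^k$, a multi-index $\alpha$, and a local section $s$ of $\mathcal M\otimes L^\ell$, define
\begin{equation}\label{hirota}
(T_{\theta,\alpha}s)(z)=\partial_y^\alpha\Bigl[\theta\Bigl(z-\frac{(\ell+\Lambda)y}{k}\Bigr)\,s(z+y)\Bigr]_{y=0}.
\end{equation}
This is a weighted form of Hirota's bilinear derivative \cite{Hir}. Under $z\mapsto z+\gamma$ the product in brackets is multiplied by
\[
b_0b^{\ell+k}\exp\pi H\bigl(kz-(\ell+\Lambda)y+(\ell+\Lambda)(z+y),\gamma\bigr)
=b_0b^{\ell+k}\,e^{\pi H((\ell+k+\Lambda)z,\gamma)} .
\]
The variable $y$ has cancelled, so $T_{\theta,\alpha}s$ is a local section of $\mathcal M\otimes L^{\ell+k}$. The right side of \eqref{hirota} is a polynomial in $\ell$, and we replace $\ell$ by $\cE$. Then $T_{\theta,\alpha}$ has total degree $|\alpha|$ in $(\partial_z,\cE)$, and its part of highest degree in $\partial_z$ is $\theta\,\partial_z^\alpha$. It commutes with $z\mapsto-z$ when $\theta$ has parity $(-1)^{|\alpha|}$.

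Given any $\hat S$ of weight $k$, we subtract $T_{\theta,\alpha}\cE^i$, with $\theta=a_{\alpha,i}$, for each term with $|\alpha|=j$. This lowers $j$ and does not raise the total degree $m$. After finitely many steps nothing remains. The same leading terms show that the operators $T_{\theta,\alpha}\cE^i$ are linearly independent as $\theta$ runs through a basis. By \eqref{order} their orders are $k+|\alpha|+i$, and there are $j+1$ multi-indices with $|\alpha|=j$. Therefore
\[
\sum_nc_nt^n=\frac1{1-t}\Bigl[1+\sum_{k\ge1}\sum_{j\ge0}(j+1)\bigl(2k^2+2(-1)^j\bigr)t^{k+j}\Bigr].
\]

Since there are no negative weights, a product of operators of definite weight has weight one only if one factor has weight one and the others are polynomials in $\cE$. Such a product has the same degree in $\partial_z$ as its factor of weight one. An operator of weight one and order at most $2j$ has degree less than $2j$ in $\partial_z$. So no nonzero combination of the $4(2j+1)$ operators $T_{\theta,\alpha}$ with $k=1$ and $|\alpha|=2j$ is a polynomial in symmetries of lower order. We have proved the following.

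\begin{theorem}\label{thm1}
Suppose that the Fresnel surface of \eqref{maxwell} is a Kummer surface, as it is for every biaxial crystal. Then every generalized symmetry has the form $u^0+Su$. A basis for the symmetry operators is obtained by \eqref{recover} from the operators $\cE^i$ and $T_{\theta,\alpha}\cE^i$, where $k\ge1$ and $\theta$ runs through a basis of the sections of $L^k$ of parity $(-1)^{|\alpha|}$. The numbers of symmetries of each order are given by
\[
\sum_nc_nt^n=\frac1{1-t}+\frac{2t(1+t)}{(1-t)^6}+\frac{2t}{(1-t^2)^2}.
\]
At each order $2j+1\ge3$ there are at least $4(2j+1)$ new generators, so $\Sigma$ is not finitely generated.
\end{theorem}

\noindent{\bf Example 1}: The operators with $\alpha=0$ are the polynomials in the four translations and $\cE$. They account for all of $c_0=1$, $c_1=5$ and $c_2=15$. In particular there is no analog of the duality rotation. At order three they give only 35 of the $c_3=59$ symmetries. Twelve of the others have $k=2$, $|\alpha|=1$, and come from the six odd sections of $L^2$. Their coefficients are linear in $(t,\bx)$. The remaining twelve have $k=1$, $|\alpha|=2$, and their coefficients are quadratic.

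\section{The conserved quantities}
Let $\mathcal S$ be the space of smooth real solutions of \eqref{maxwell} on $\R^4$ with compactly supported Cauchy data. A \emph{local conserved quantity} is a functional $I[u]=\int\rho\,d^3\bx$ on $\mathcal S$ that does not depend on $t$. Here $\rho$ is a smooth function of $t$, $\bx$ and finitely many derivatives of $u$, and it vanishes for $u=0$. Every local conservation law gives such a quantity, once its value at $u=0$ has been subtracted. We may assume that $\rho$ contains only spatial derivatives.

We call a field transverse if both of its vector components are divergence free. The operator $\sK$ is formally skew-adjoint. A transverse field has the form $\sK a$, and $a$ can be chosen with compact support if the field has compact support. In particular, by cutting off $a$, we see that every finite jet of a solution is attained in $\mathcal S$. For a transverse field $Z$ and for $v=\sK a\in\mathcal S$ we put
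\[
\omega(Z,v)=\int Z\cdot a\;d^3\bx .
\]
If $Z=\sK b$ this equals $-\int b\cdot v\,d^3\bx$. So $\omega$ is well defined, and on $\mathcal S$ it is antisymmetric and nondegenerate. We may take $\partial_ta=\sG v$, with $a$ arbitrary at any one time. Then
\[
\frac d{dt}\,\omega(Z,v)=\int(\partial_tZ-\sK\sG Z)\cdot a\;d^3\bx .
\]
Hence
\begin{equation}\label{crit}
Z\text{ is a solution}\iff\omega(Z,v)\text{ is constant in $t$ for all }v\in\mathcal S .
\end{equation}

We now construct the map $\dagger$. Write $S\in\Sigma$ with spatial derivatives only. For every $a$ the field $S\sK a$ is transverse. Move the polynomial coefficients of $S\sK$ to the right of the derivatives. Exactness of the Koszul complex then gives a differential operator $S_1$ with $S\sK=\sK S_1$. For $u=\sK b$ and $v$ in $\mathcal S$,
\[
\omega(Su,v)=-\int S_1b\cdot v\;d^3\bx=-\int b\cdot S_1^*v\;d^3\bx ,
\]
where $*$ is the formal adjoint. Taking the two components of $b$ to be gradients shows that $S_1^*v$ is transverse. With $S^\dagger=S_1^*$ we therefore have
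\[
\omega(Su,v)=\omega(u,S^\dagger v).
\]
By \eqref{crit}, $S^\dagger$ is a symmetry operator. The translations and the dilations $u(x)\mapsto\lambda^2u(\lambda x)$ preserve $\omega$. Hence the $\partial_i$ and $G=\cE+2$ are skew, and \eqref{dagger} holds.

Let $I$ be a local conserved quantity, and put $Z[u]=\sK\,\delta\rho/\delta u$. The derivative of $I$ at $u$ in the direction $v$ is $-\omega(Z[u],v)$, and it does not depend on $t$. By \eqref{crit}, $Z$ is a generalized symmetry. So $Z[u]=u^0+Su$ by \eqref{affine}. The second derivative of $I$ is symmetric, which says that $S$ is skew. Thus
\begin{equation}\label{I}
I[u]=-\omega(u^0,u)-\tfrac12\,\omega(Su,u),
\end{equation}
and $u^0$ and $S$ are uniquely determined by $I$.

Conversely, every expression \eqref{I} is conserved, and we must show that it is local. The first term is $\int b\cdot u\,d^3\bx$, where $\sK b=u^0$. For the second term we use the identity $\curl(\bD\times\bx)=(\bx\cdot\nabla+2)\bD$ for divergence free $\bD$. It gives
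\[
Gu=\sK\bigl(t\,\sG u+(\bx\times\bB,\ \bD\times\bx)\bigr).
\]
So for $v=(\tilde\bD,\tilde\bB)$ the form
\begin{equation}\label{W}
W(u,v)=-\omega(Gu,v)=\int\Bigl[t\,u\cdot\sG v-\bx\cdot\bigl(\bD\times\tilde\bB+\tilde\bD\times\bB\bigr)\Bigr]d^3\bx
\end{equation}
is local and symmetric. The components of definite weight of a skew operator are skew. If $S$ is skew of weight $k\ge1$, then $kS=SG-GS$ gives
\[
k\,\omega(Su,u)=2\,W(Su,u).
\]
If $S$ is skew of weight $0$, it is an odd polynomial in $G$. Then $S=GT$ and $\omega(Su,u)=-W(Tu,u)$. Together with \eqref{skewcount} this proves the following.

\begin{theorem}\label{thm2}
Under the hypothesis of Theorem \ref{thm1}, formula \eqref{I} gives a bijection between the local conserved quantities and the pairs of a real solution $u^0$ and a real skew symmetry operator $S$. Every quadratic local conserved quantity equals $W(Tu,u)$ for some $T\in\Sigma$. The number of independent ones for which $S$ has order exactly $n$ is $c_n$ for $n$ odd and $0$ for $n$ even.
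\end{theorem}

\noindent{\bf Example 2}: The five quantities with $n=1$ are the energy, the three momenta and the dilation charge $W(u,u)$. A density that is bilinear in $u$ and its first derivatives, such as Lipkin's zilch, leads to an operator $S$ of order at most two. There are no skew operators of order exactly two. So a biaxial crystal has no conserved zilch or optical chirality, even if the coefficients are allowed to depend on $t$ and $\bx$. On the other hand, each of the 24 new symmetries of Example 1 has a skew part with the same leading term, and so gives a new conserved quantity.

\section{The elastic system}
The equations of linear elastostatics in $\R^3$ are $P(\partial)u=0$, where
\[
P(\xi)_{ik}=\sum_{j,l}c_{ijkl}\,\xi_j\xi_l
\]
and the elasticity tensor has the usual symmetries and is positive definite. We assume that the sextic $f=\det P$ defines a smooth curve $C\subset\mathbb P^2$. Example 3 below shows that this is the generic case. Then $R$ is normal. The module $N$ is the cokernel of a square matrix with determinant $f$, so it is a maximal Cohen--Macaulay $R$-module of rank one. Thus (H) holds, and $Y^\circ=C$.

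The canonical bundle of $C$ is $\cO(3)$. Hence the tangent bundle is $\cO(-3)$, and $H^1(C,\cO(\ell))=0$ for $\ell\ge4$. Also $H^0(C,\cO(\ell))=R_\ell$. Let $\mathcal D_k^{m,j}$ be the sheaf on $C$ of operators \eqref{canon} of weight $k$, total degree at most $m$, and degree at most $j\le m$ in $\partial_z$. Taking the coefficient of $\partial_z^j$ gives an exact sequence
\begin{equation}\label{seq}
0\to\mathcal D_k^{m,j-1}\to\mathcal D_k^{m,j}\to\cO(k-3j)\otimes\C[\cE]_{\le m-j}\to0 .
\end{equation}

Let $j\ge1$, $\ell\ge1$, and put $k=3j+\ell$. By \eqref{seq}, the sheaf $\mathcal D_k^{j,j-1}$ is an iterated extension of bundles $\cO(k-3j')$ with $k-3j'\ge4$. Its first cohomology therefore vanishes. So every $\varphi\in R_\ell$ is the leading coefficient of a global section $Y_{j,\varphi}$ of $\mathcal D_k^{j,j}$. The corresponding symmetry has order $4j+\ell$. For $j=0$ and $\ell\ge0$ we let $Y_{0,\varphi}$ be multiplication by $\varphi$.

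We claim that the operators $Y_{j,\varphi}\cE^i$ span all the symmetries. Let $\hat S\ne0$ have weight $k$ and total degree $m$. Its principal symbol has the form
\[
w^k\sum_{j'\le j}a_{j'}(z)\,\eta^{j'}\cE^{m-j'},\qquad a_j\not\equiv0,
\]
where $\eta$ is the symbol of $\partial_z$. The coefficient $a_j$ is a global section of $\cO(k-3j)$, so $k\ge3j$.

Suppose that $k=3j$ and $j\ge1$. Then $a_j$ has no zeros. There is therefore a unique local vector field $\partial_z+\beta(z)\cE$, with symbol $\tilde\eta$, such that the term in $\tilde\eta^{\,j-1}$ is absent from the principal symbol; namely, $\beta=a_{j-1}/(ja_j)$. The line spanned by this vector field does not depend on the local choices. These lines form a holomorphic connection on $\cO(1)$. That is impossible, since $\cO(1)$ has degree $6$.

Hence $j=0$ or $k-3j\ge1$. In either case we can subtract $Y_{j,a_j}\cE^{m-j}$, which lowers $j$ or $m$. The claim follows by induction. As $\varphi$ runs through bases of the $R_\ell$, these operators have independent principal symbols, so they form a basis. With $h(t)=\sum\dim R_\ell\,t^\ell=(1-t^6)/(1-t)^3$ we obtain
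\[
\sum_nc_nt^n=\frac1{1-t}\Bigl[h(t)+\bigl(h(t)-1\bigr)\frac{t^4}{1-t^4}\Bigr].
\]

For a monomial $\varphi=\psi\xi_i$ we may choose $Y_{j,\varphi}=\psi\,Y_{j,\xi_i}$. So $\Sigma$ is generated by $\cE$, the translations and the $Y_{j,\xi_i}$, which have order $4j+1$. To see that none of the $Y_{j,\xi_i}$ can be omitted, define the defect of an operator of weight $k$ and degree $j$ in $\partial_z$ to be $k-3j$. Defects add under multiplication. Let $F^p$ be the span of the operators of defect at least $p$. Our basis shows that $\Sigma=\C[\cE]\oplus F^1$, and we have $F^1F^1\subset F^2$.

An operator of weight $3j+1$ and order at most $4j$ has degree less than $j$ in $\partial_z$, so it lies in $F^2$. Modulo $F^2$, a product can contain at most one factor from $F^1$, and its other factors do not change the weight. Hence every element of weight $3j+1$ in the algebra generated by $\Sigma_{\le4j}$ lies in $F^2$. But each nonzero combination of $Y_{j,\xi_1}$, $Y_{j,\xi_2}$, $Y_{j,\xi_3}$ has defect $1$. Thus exactly three new generators are needed at order $4j+1$.

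We turn to the conservation laws $\mathrm{Div}\,J=0$ on a ball. Two of them are equivalent if, on solutions, they differ by a total curl. The system is elliptic, so it can be put in Kovalevskaya form. For such a system every conservation law is equivalent to one with $\mathrm{Div}\,J=Z[u]\cdot Pu$. Moreover, two laws are equivalent if and only if their characteristics $Z$ agree on solutions \cite[Section 4.3, Theorem 4.26]{Obook}.

If $S$ is a symmetry operator, then $PS$ annihilates all solutions. So $PS=S'P$ for a unique operator $S'$, and we put $S^\dagger=S'^*$. Taking formal adjoints gives $PS^\dagger=S^*P$. Hence $S^\dagger$ is a symmetry operator and $S^{\dagger\dagger}=S$. If $S=UP$ then $S^\dagger=U^*P$, so $\dagger$ is defined on $\Sigma$. It reverses products, $\partial_i^\dagger=-\partial_i$, and $\cE^\dagger=-\cE-1$. Thus \eqref{dagger} holds.

The Betti current
\[
\mathcal B(v,u)_j=\sum_{i,k,l}c_{ijkl}\,(v_i\,\partial_lu_k-u_i\,\partial_lv_k)
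\]
has divergence $v\cdot Pu-u\cdot Pv$. For a solution $u^0$ the law $\mathcal B(u^0,u)$ therefore has characteristic $u^0$. After an integration by parts, the law $\mathcal B(Su,u)$ has characteristic $(S-S^\dagger)u$.

Conversely, let $Z$ be a characteristic. Applying the Euler operator to $Z\cdot Pu$ gives the identity
\[
PZ[u]+Z'[u]^*Pu=0 .
\]
So $Z$ is a generalized symmetry, and $Z=u^0+Su$ on solutions, with $S=Z'[0]$. The linear part of the identity is $PS+S^*P=0$, which says that $S$ is skew. We have proved the following.

\begin{theorem}\label{thm3}
Suppose that the sextic $\det P=0$ is smooth. Then every generalized symmetry of the elastic system has the form $u^0+Su$, the operators $Y_{j,\varphi}\cE^i$ give a basis of $\Sigma$, and
\[
\sum_nc_nt^n=\frac{h(t)-t^4}{(1-t)(1-t^4)},\qquad h(t)=\frac{1-t^6}{(1-t)^3}.
\]
The algebra $\Sigma$ is generated by the translations, the dilation, and three further operators of each order $4j+1$, $j\ge1$. None of these further operators can be omitted. Every conservation law is equivalent to
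\[
\mathcal B(u^0,u)+\tfrac12\,\mathcal B(Su,u)
\]
for a unique solution $u^0$ and a unique skew $S\in\Sigma$. The number of independent quadratic laws for which $S$ has order exactly $n$ is $c_n$ for $n$ odd and $0$ for $n$ even.
\end{theorem}

\noindent{\bf Example 3}: Take a cubic crystal with $c_{11}=4$ and $c_{12}=c_{44}=1$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y_i=\xi_i^2$. Then
\[
f=F(y)=4e_1^3+5e_1e_2+7e_3 .
\]
At a singular point of $C$ we would have $F=0$ and $y_i\,\partial F/\partial y_i=0$ for all $i$. On the line $y_3=0$,
\[
F=(y_1+y_2)(4y_1^2+13y_1y_2+4y_2^2)
\]
has three distinct roots, none at a coordinate vertex. By symmetry there is no singular point on any coordinate line. If no $y_i$ vanishes, subtracting the equations gives $(y_i-y_j)(5e_1+7y_k)=0$ for all distinct $i,j,k$. Up to permutation and scaling this forces $y=(1,1,1)$ or $y=(-5,-5,17)$. At these points $F=160$ and $F=-728$. So $C$ is smooth. Smoothness is a Zariski open condition, so Theorem \ref{thm3} applies to a generic solid in each of the cubic, tetragonal, trigonal, orthotropic, monoclinic and triclinic classes.

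\medskip
\noindent{\bf Example 4}: The generators of order five have a closed form. Let $Q$ be the adjugate of $P$, and let subscripts on $f$, $P$ and $Q$ denote derivatives with respect to the $\xi_i$. Put
\[
S_{ij}=x_if_j(\partial)-x_jf_i(\partial)+Q_i(\partial)P_j(\partial).
\]
Differentiating $QP=PQ=f$ shows that $f_ju=QP_ju$ for every solution $u$, and that $P_iQ=f_i-PQ_i$. Hence
\[
P(x_if_j-x_jf_i)u=(P_if_j-P_jf_i)u=-PQ_iP_ju ,
\]
so $PS_{ij}u=0$. A combination of $S_{23},S_{31},S_{12}$ with coefficient vector $c\ne0$ has principal symbol $x\cdot(\nabla f\times c)$. This is not a multiple of $x\cdot\xi$ on $X$, because $\nabla f\times c$ is orthogonal to $c$ and $\xi$ in general is not. So these three operators can serve as the $Y_{1,\xi_i}$. Together with the 56 monomials of degree five in $\partial_1,\partial_2,\partial_3,\cE$ they account for $c_5=59$.

\section{Discussion}
Our method replaces the determining equations for a symmetry, which grow rapidly with the order, by a question about sections of line bundles on the characteristic variety. The dilation is carried along as a parameter. For positive enough weight every admissible leading coefficient extends to a symmetry. At the boundary of this range there is an obstruction, which in both of our systems is the first Chern class of $\cO(1)$. The operators excluded by the obstruction are the ones that would have generated the rest. This is why new generators keep appearing.

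In Section 5 the elastic tensor entered the classification of symmetries only through the smooth curve $C$ and its degree. The same argument applies to any square system in three variables, with entries homogeneous of one degree, whose determinant defines a smooth curve of degree $e\ge4$. The new generators then occur at the orders $(e-2)j+1$. In Section 3 we used only the fact that the Fresnel surface is a Kummer surface, so generic magnetoelectric media are included.

We have not classified the symmetries of uniaxial crystals, or of solids with a singular sextic, such as the isotropic and transversely isotropic ones. Hypothesis (H) fails for these media, and additional symmetries are present, beginning with rotations. Anisotropic elastodynamics is also left open. Its characteristic variety is a singular sextic surface, and we know of no substitute for the theta functions of Section 3.

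\end{document}
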